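# The exact rate of Gaussian approximation for the $L_1$-norm of kernel density estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be the standardized $L_1$-distance between a kernel density estimator on $\mathbb R^d$ and its mean. Let $\Lambda=\sum_i p_i^{3/2}$, where $p_i$ are the probabilities of the cells of a grid whose mesh is the bandwidth $h$. For every atomless sampling law, and assuming only $h\to0$ and $nh^d\to\infty$, we construct a standard normal $Z$ with $|W-Z|\le C\Lambda(1+Z^2)$ almost surely. The rate is optimal for each individual law and kernel: the Kolmogorov and Wasserstein distances to normality have exact order $\Lambda$, and the normal tail approximation holds exactly in the zone $o(\Lambda^{-1/3})$. This sharpens theorems of Zaitsev, which require $d=1$ and $nh^2\to\infty$.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent with law $\mu$ on $\mathbb R^d$. Let $K$ be a bounded Borel function, possibly signed, that vanishes outside $[-\frac12,\frac12]^d$ and has integral one. Put
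$$f_n(x)=\frac1{nh^d}\sum_{k=1}^nK\Big(\frac{x-X_k}h\Big),\qquad T=\sqrt n\,\big(\|f_n-Ef_n\|_1-E\|f_n-Ef_n\|_1\big),$$
and let $\sigma_n^2=\operatorname{Var}T$, $W=T/\sigma_n$. We write $\varphi,\Phi$ for the standard normal density and distribution function, $\bar\Phi=1-\Phi$, and $\kappa_k$ for the $k$-th cumulant. On $\mathbb R^d$, $|\cdot|$ is the maximum norm.

If two standard normal variables are jointly Gaussian with correlation $\varrho$, their absolute values have covariance
$$g(\varrho)=\tfrac2\pi\big(\varrho\arcsin\varrho+\sqrt{1-\varrho^2}-1\big).$$
Note that $|g'|\le1$ and $g(\varrho)\ge\varrho^2/\pi$. Set
$$\varrho_K(t)=\|K\|_2^{-2}\int K(u)K(u+t)\,du,\qquad \sigma^2=\|K\|_2^2\int_{|t|\le1}g(\varrho_K(t))\,dt .$$

### Previous results

Csörgő and Horváth [4] and Horváth [10] proved central limit theorems under regularity assumptions on the density $f$. For $d=1$ and arbitrary $f$, Mason [6, Theorem 8.9] proved $T\Rightarrow N(0,\sigma^2)$ when $h\to0$ and $nh^2\to\infty$. Giné, Mason and Zaitsev [8] gave a functional version. Gao [7] obtained moderate deviations on the logarithmic scale.

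The best rates known to me are those of Zaitsev [14], evaluated for further densities in [15]. They assume $d=1$ and $nh^2\to\infty$, and involve auxiliary sets $E_n$ on which $0<\beta_n\le f\le D_n$ and $\operatorname{Leb}(E_n)=o(\sqrt{nh^2})$. With $P_n=\max_x\mu[x,x+2h]$, his bound for $|T-\sigma Z|$ has three kinds of terms:

* an exponential term of scale $\tau_n^*\asymp(D_n/\beta_n)^{3/2}P_n^{1/2}$;
* a shift $y_n\ge c\operatorname{Leb}(E_n)/\sqrt{nh^2}$;
* terms of scales $\Omega_n^{1/2}$ and $\partial_n\ge c\,\Omega_n^{1/2}$. Here $\Omega_n\ge P_n+\mu(E_n^c)+\|f-f*u_1\|_1$, and $u_1$ is the uniform density on $[-h/2,h/2]$.

The coupling in his main theorem depends on the deviation level being estimated.

### New results

For $i\in\mathbb Z^d$ let $Q_i=h(i+[0,1)^d)$ and $p_i=\mu(Q_i)$. Define
$$\Lambda=\sum_ip_i^{3/2},\qquad p_*=\max_ip_i,\qquad \delta=\sum_i\min(p_i,1/n).$$
Then $p_*^{3/2}\le\Lambda\le p_*^{1/2}$. For couplings we adjoin to the sample one independent uniform variable.

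**Theorem 1.** *There are $\varepsilon_0,c,C>0$, depending only on $d$ and $K$, such that the following holds for all $\mu,n,h$ with $p_*\le\varepsilon_0$ and $\delta\le\varepsilon_0$.*

*(a) $c\le\sigma_n\le C$ and $c\Lambda\le EW^3\le C\Lambda$.*

*(b) There is a standard normal $Z$ with*
$$|T-\sigma_nZ|\le C\Lambda(1+Z^2)\quad\text{almost surely.}$$

*(c) We have $\sup_x|P(W\le x)-\Phi(x)|\le C\Lambda$, and*
$$\Big|\log\frac{P(\pm W>x)}{\bar\Phi(x)}\Big|\le C\Lambda(1+x)^3\qquad(0\le x\le c/\Lambda).$$

*(d) Conversely,*
$$\pm\log\frac{P(\pm W>x)}{\bar\Phi(x)}\ge c\Lambda x^3\qquad(C\le x\le c/\sqrt{p_*}).$$
*Moreover, the Kolmogorov and Wasserstein-1 distances from the law of $T$ to every normal law are at least $c\Lambda$.*

No smoothness is involved. Smoothness enters only when $\sigma_n$ is replaced by its limit.

**Theorem 2.** *Suppose in addition that $\mu$ has a density $f$. Put*
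$$\omega=\sup_{|u|\le h}\|f(\cdot+u)-f\|_1,\qquad \Delta=\omega+\int\min\Big(f,\frac1{nh^d}\Big).$$
*Then $|\sigma_n^2-\sigma^2|\le C(\Delta+\Lambda\sqrt{p_*})$. Consequently,*
$$|T-\sigma Z|\le C\Lambda(1+Z^2)+C\Delta|Z|\quad\text{almost surely.}\tag{1}$$

**Corollary.** *Fix an atomless $\mu$, and let $h\to0$, $nh^d\to\infty$.*

1. *Theorem 1 applies for large $n$. The ratios $P(\pm W>x)/\bar\Phi(x)$ tend to $1$ uniformly on $[0,x_n]$ if and only if $x_n=o(\Lambda^{-1/3})$.*
2. *For every density, $T\Rightarrow N(0,\sigma^2)$, and $P(\pm T>\sigma x)/\bar\Phi(x)\to1$ for $0\le x=o(\min\{\Lambda^{-1/3},\Delta^{-1/2}\})$.*
3. *If $f\in L_{3/2}$, then $\Lambda\sim h^{d/2}\int f^{3/2}$. Thus for $W$ the exact rate is $h^{d/2}$ and the exact zone is $o(h^{-d/6})$.*

*Proof.* Since $\mu$ has no atoms, $p_*\to0$. For every $R$ we have $\delta\le C(1+R/h)^d/n+\mu\{|x|>R\}$, so $\delta\to0$. The first claim follows from (c), and from (d) at small multiples of $\Lambda^{-1/3}\le p_*^{-1/2}$.

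For a density, $\Delta\to0$, so Theorem 2 and (c) give the second claim. Finally $\Lambda=h^{d/2}\int\bar f^{3/2}$, where $\bar f$ is the cellwise average of $f$. Since $\bar f\to f$ in $L_1$, Jensen's inequality and Fatou's lemma give the third claim. ∎

### Comparison with Zaitsev's theorem

Up to constants depending on $K$, (1) implies his bound for every density. It does so with a single coupling and without $y_n$. To see this, note that $\Lambda\le P_n^{1/2}\le C\tau_n^*$, so it suffices to check $\Delta\le C\Omega_n^{1/2}$.

For large $n$, using (13) below,
$$\int\min\Big(f,\frac1{nh}\Big)\le\mu(E_n^c)+n^{-1/2}\le C\Omega_n^{1/2}.$$
The convolution powers $u_j=u_1^{*j}$ are unimodal and bounded by $C/(h\sqrt j)$. A shift by at most $h$ therefore changes $u_j$ by at most $C/\sqrt j$ in $L_1$. The identity $f=u_k*f+\sum_{j<k}u_j*(f-u_1*f)$ gives $\omega\le C(k^{-1/2}+k^{1/2}\Omega_n)$. Now take $k=\lceil1/\Omega_n\rceil$.

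For the three examples of [14], the moderate deviation zones for $T/\sigma$ compare as follows. In each entry $x$ must be of smaller order than all listed quantities. Logarithmic factors are omitted.

| Density | Earlier zone, at most | New zone |
|---|---|---|
| piecewise $\gamma$-Hölder, bounded below on its support | $h^{-\gamma/6},\ \sqrt{nh^2}$ | $h^{-1/6},\ h^{-\gamma/2},\ \sqrt{nh}$ |
| standard normal | $h^{-1/24},\ \sqrt{nh^2}$ | $h^{-1/6},\ \sqrt{nh}$ |
| $(1-\gamma)x^{-\gamma}$ on $(0,1]$ | $h^{-(1-\gamma)^2/(6+12\gamma)},\ \sqrt{nh^2}$ | $h^{-1/6},\ h^{-(1-\gamma)/2},\ \sqrt{nh}$ |

Optimality is claimed for $\Lambda$, not for the variance error $\Delta$.

### Method

As in [1, 10, 14], we Poissonize. We control the Poissonized generating function by a cluster expansion, using an induction in the style of Dobrushin [5]. We then return to a fixed sample size by a saddle point argument. Conditioning on the points in heavy cells improves the rate from $\sqrt{p_*}$ to $\Lambda$. The passage from tail ratios to a quantile coupling is classical [11].

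The lower bounds need a strict, quantitative form of the fact that convex functions of Gaussian vectors have nonnegative skewness. The idea of using the Boué–Dupuis formula [2] for such convexity properties is taken from Chen [3].

The recent general coupling inequality of Laha and Austern [12, Theorem 2.1] needs mixed second differences that are uniformly $o(1/n)$. Our argument uses only first differences and locality.

## 2. A general theorem for local statistics

Replacing $X_k$ by $X_k/h$ leaves $T$, the $p_i$ and $\Delta$ unchanged. **From now on $h=1$.** Put
$$B_i=\bigcup_{|j-i|\le1}Q_j,\qquad q_i=\mu(B_i),\qquad \tau_i=\sqrt{q_i+1/n},$$
$$L=\Lambda+n^{-1/2},\qquad \tau=\sqrt{p_*}+n^{-1/2}.$$
Then
$$\tau^3/4\le L\le\tau\le2,\qquad \tau_i\le C\tau,\qquad \sum q_i=3^d,\qquad \sum q_i\tau_i\le CL.\tag{2}$$
Write $i\sim j$ if $|i-j|\le2$, that is, if $B_i\cap B_j\ne\emptyset$.

Configurations $\xi$ are finite multisets of points, and $\xi(B)$ is the number of points in $B$. Put $D_uG(\xi)=G(\xi\cup\{u\})-G(\xi)$. Let $F=\sum_iF_i$, where the $F_i$ are real and measurable, and
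$$F_i(\emptyset)=0,\qquad |D_uF_i|\le A\,1_{B_i}(u).$$
In particular, $F_i$ depends only on the points in $B_i$. With $\xi_n=\{X_1,\dots,X_n\}$, we call
$$T=n^{-1/2}\big(F(\xi_n)-EF(\xi_n)\big)$$
a *local statistic*. If $T$ is local, so is $-T$. The kernel statistic is local, with $A=\|K\|_1$ and
$$F_i(\xi)=\int_{Q_i}\Big(\Big|\sum_{u\in\xi}K(x-u)-nEf_n(x)\Big|-|nEf_n(x)|\Big)dx .$$

**Theorem 3.** *Let $T$ be a local statistic with standard deviation $\sigma_n\ge s_0>0$, and let $W=T/\sigma_n$. The following hold with constants depending only on $d,A,s_0$.*

*(i) There is a standard normal $Z$ with $|W-Z|\le CL(1+Z^2)$ almost surely. Also $\sup_x|P(W\le x)-\Phi(x)|\le CL$.*

*(ii) If $L\le c$ and $0\le x\le c/L$, then $\big|\log\big(P(W>x)/\bar\Phi(x)\big)\big|\le CL(1+x)^3$.*

*(iii) If $L\le c$ and $0\le x\le c/\tau$, then*
$$\log\frac{P(W>x)}{\bar\Phi(x)}=\frac{x^3}6EW^3+O\big(L(1+x^2+\tau x^4)\big).$$

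One may replace $Ef_n$ in $F_i$ by any integrable function. So Theorem 3 also covers $\sqrt n\|f_n-f\|_1$ whenever its variance is bounded below.

We use three standard facts. First, McDiarmid's bounded differences inequality gives
$$Ee^{\lambda T}\le e^{C\lambda^2}\qquad(\lambda\in\mathbb R).\tag{3}$$
Next, let $\eta$ be a Poisson process of intensity $s\mu$ under $E_s$, and let $G$ grow at most exponentially in the number of points. The Mecke and differentiation formulas [13, Chapters 4 and 19] state that
$$E_s\big[(\eta(B)-s\mu(B))G\big]=s\int_BE_sD_uG\,\mu(du),\qquad \frac d{ds}E_sG=\int E_sD_uG\,\mu(du).\tag{4}$$
Unless stated otherwise, $\eta$ has intensity $n\mu$, and $N=\eta(\mathbb R^d)$.

## 3. Cumulants of local statistics

In this section constants depend only on $d$ and $A$.

**Lemma 4.** *Let $\zeta$ be a centered complex function of $\eta$ with $|D_u\zeta|\le\rho n^{-1/2}1_B(u)$. Put $q=\mu(B)$ and $t=\sqrt{q+1/n}$. For integers $k\ge2$,*
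$$E|\zeta|^k\le k!\,(C\rho)^kq\,t^{k-2}.$$
*If $\rho t\le c_k$, then also $E(|\zeta|e^{|\zeta|})^k\le C_k\rho^kq\,t^{k-2}$. Here $n$ may be any positive real number.*

*Proof.* For the first bound we may assume that $G=\sqrt n\,\zeta/\rho$ is real. Put $\lambda=nq$. Write $\eta$ as a union of $m$ independent, identically distributed Poisson processes, and reveal them in turn.

The $j$-th martingale difference of $G$ is $\Gamma_j-E_{j-1}\Gamma_j$, where $\Gamma_j$ is the conditional expectation, given the first $j$ processes, of the change in $G$ caused by the $j$-th. Thus $|\Gamma_j|\le N_j$, where $N_j$ is Poisson$(\lambda/m)$ and independent of the past. Hence
$$\log E_{j-1}e^{\theta(\Gamma_j-E_{j-1}\Gamma_j)}\le E\big(e^{|\theta|N_j}-1-|\theta|N_j\big).$$
Letting $m\to\infty$ gives $\log Ee^{\theta G}\le\lambda(e^{|\theta|}-1-|\theta|)\le\lambda\theta^2$ for $|\theta|\le1$. For $\theta=(1+\lambda)^{-1/2}$ we get
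$$\theta^kE|G|^k/k!\le2(E\cosh\theta G-1)\le4\lambda\theta^2.$$
This is the first bound. The second follows by expanding $e^{k|\zeta|}$. ∎

Define
$$Y_i=\frac{F_i(\eta)-EF_i(\eta)}{\sqrt n},\qquad U_i=\frac{\eta(Q_i)-np_i}{\sqrt n},\qquad Y=\sum Y_i,\qquad U=\sum U_i=\frac{N-n}{\sqrt n}.$$
Let $a=EY^2$ and $b=EYU$. By locality and Lemma 4, $b^2\le a\le C$. The variable $\tilde Y=Y-bU$ has variance $v=a-b^2$ and is uncorrelated with $U$. For complex $z,w$ put
$$\phi(z,w)=Ee^{z\tilde Y+wU},\qquad \rho=|z|+|w|,\qquad \zeta_i=z(Y_i-bU_i)+wU_i .$$
Lemma 4 applies to $\zeta_i$, with $C\rho$ and $B_i$.

**Lemma 5.** *For $\rho\le c/\tau$ we have $\phi=e^\psi$, where $\psi$ is analytic and*
$$\psi(z,w)=\tfrac12(vz^2+w^2)+R(z,w),\qquad |R|\le CL\rho^3 .$$

*Proof.* For a finite nonempty $\sim$-connected set $\gamma\subset\mathbb Z^d$ put
$$\pi(\gamma)=E\prod_{i\in\gamma}(e^{\zeta_i}-1).$$
Lemma 4 gives $|\pi(\{i\})|\le C\rho^2q_i$.

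Suppose $|\gamma|=k\ge2$. Then $\gamma$ meets $l$ residue classes modulo $3$, where $2\le l\le\min(k,3^d)$. Within a class the $\zeta_i$ are independent. By Hölder's inequality over the classes,
$$|\pi(\gamma)|\le\prod_{i\in\gamma}\|e^{\zeta_i}-1\|_l\le\prod_{i\in\gamma}C\rho\tau_i\Big(\frac{q_i}{\tau_i^2}\Big)^{1/l}\le(C\rho)^k\sum_{i\in\gamma}q_i\tau_i^{k-2}.$$
In the last step we used $q_i\le\tau_i^2$ to replace $1/l$ by $1/k$, and then the arithmetic–geometric mean inequality.

Put $D=5^d$, $\hat\pi(\gamma)=2^{D|\gamma|}|\pi(\gamma)|$ and $\alpha_i=\sum_{\gamma\ni i}\hat\pi(\gamma)$. At most $D^{2k}$ connected sets of size $k$ contain a given point. So for small $\rho\tau$, summing geometric series and using (2) gives
$$\alpha_i\le\tfrac12,\qquad \sum_{|\gamma|\ge3}|\gamma|\hat\pi(\gamma)\le CL\rho^3,\qquad \sum_i\alpha_i^2\le C\rho^4\sum_iq_i^2+CL\rho^3\le CL\rho^3.\tag{5}$$

For finite $J\subset\mathbb Z^d$ let $\Xi(J)=E\exp\sum_{i\in J}\zeta_i$. Let $\bar\gamma=\{j:j\sim i\text{ for some }i\in\gamma\}$. Expand $\prod_{j\in J}(1+(e^{\zeta_j}-1))$ and sort the terms containing $i$ by the connected component of $i$. By independence,
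$$\Xi(J)-\Xi(J\setminus i)=\sum_{i\in\gamma\subset J}\pi(\gamma)\,\Xi(J\setminus\bar\gamma).\tag{6}$$

We claim that $\Xi(J)\ne0$ and $|\Xi(J)/\Xi(J\setminus i)-1|\le\alpha_i$ for all $i\in J$. Assume this for smaller sets. Then $\Xi(J\setminus\bar\gamma)/\Xi(J\setminus i)$ is a product of at most $D|\gamma|$ factors $(1+\epsilon_j)^{-1}$, with distinct $j\in\bar\gamma$ and $|\epsilon_j|\le\alpha_j$. Its modulus is at most $2^{D|\gamma|}$, so (6) proves the claim.

The same product differs from $1$ by at most $2^{D|\gamma|}\sum_{j\in\bar\gamma}\alpha_j$. Add the points of $J$ one at a time and sum the principal logarithms of the successive ratios. This gives an analytic logarithm with
$$\Big|\log\Xi(J)-\sum_{\gamma\subset J}\pi(\gamma)\Big|\le\sum_i\alpha_i^2+\sum_\gamma\hat\pi(\gamma)\sum_{j\in\bar\gamma}\alpha_j\le(1+D)\sum_i\alpha_i^2 .$$
By Taylor's formula and Lemma 4, the sets with $|\gamma|\le2$ contribute $\frac12E(\sum_{i\in J}\zeta_i)^2+O(L\rho^3)$. The other terms are $O(L\rho^3)$ by (5).

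Finally let $J\uparrow\mathbb Z^d$. Since $\sum|\zeta_i|\le C\rho(N+n)/\sqrt n$, dominated convergence applies to $\Xi(J)$ and to the second moment. Montel's theorem applies to the logarithms. ∎

**Lemma 6.** *For $\rho\le c/\tau$ and real $|t|\le\pi\sqrt n$,*
$$|\phi(z,w+\mathrm it)|\le e^{C\rho^2}(1+c\tau^2t^2)^{-c/\tau^2}.$$

*Proof.* Choose a residue class $J$ modulo $3$ with $\sum_{j\in J}p_j\ge3^{-d}$. Each $B_i$ contains exactly one cell $Q_j$ with $j\in J$. Let $\mathcal G$ be generated by the points outside these cells. For $S=z\tilde Y+wU$,
$$S=E[S|\mathcal G]+\sum_{j\in J}\chi_j,\qquad \chi_j=\sum_{|i-j|\le1}\big(\zeta_i-E[\zeta_i|\mathcal G]\big).$$
Given $\mathcal G$, the variable $\chi_j$ is a centered function of the points in $Q_j$, with $|D_u\chi_j|\le C\rho/\sqrt n$. Therefore
$$|\phi(z,w+\mathrm it)|\le E\Big[e^{\operatorname{Re}E[S|\mathcal G]}\prod_{j\in J}|m_j|\Big],\qquad m_j=E[e^{\chi_j+\mathrm itU_j}|\mathcal G].$$

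Fix $j$ with $p_j>0$, and put $y=|t|\sqrt{p_j}$ and $\bar y=\min(y,1)$. We bound $m_j$ in two ways; expectations are conditional on $\mathcal G$. First,
$$m_j=Ee^{\mathrm itU_j}+E\chi_j(e^{\mathrm itU_j}-1)+E(e^{\chi_j}-1-\chi_j)e^{\mathrm itU_j}.$$
The first term has modulus at most $e^{-2y^2/\pi^2}$. By Lemma 4 and Cauchy–Schwarz,
$$|m_j|\le1-c\bar y^2+C\rho\sqrt{p_j}\,\bar y+C\rho^2p_j\le\exp(-c'\bar y^2+C'\rho^2p_j).$$

Second, apply the first formula in (4) to $G=e^{\chi_j+\mathrm itU_j}$ and $B=Q_j$. We have $\|G\|_2\le C$ and $D_uG=G\,(e^{\mathrm it/\sqrt n}-1+O(\rho/\sqrt n))$ for $u\in Q_j$. Hence
$$|e^{\mathrm it/\sqrt n}-1|\,|m_j|\le C(np_j)^{-1/2}+C\rho n^{-1/2}\le C(np_j)^{-1/2},$$
so $|m_j|\le C/y$.

Together the two bounds give $|m_j|\le e^{C\rho^2p_j}(1+cp_jt^2)^{-1/2}$. Since $p_j\le\tau^2$, concavity gives
$$\log(1+cp_jt^2)\ge p_j\tau^{-2}\log(1+c\tau^2t^2).$$
Multiply over $j\in J$. Finally, Jensen's inequality and Lemma 5 give $Ee^{\operatorname{Re}E[S|\mathcal G]}\le\phi(\operatorname{Re}z,\operatorname{Re}w)\le e^{C\rho^2}$. ∎

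**Proposition 7.** *Every local statistic satisfies*
$$|\kappa_k(T)|\le k!\,C^kL\tau^{k-3}\qquad(k\ge3),\tag{7}$$
$$\sigma_n^2=a-b^2+O(L\tau),\qquad \kappa_3(T)=\kappa_3(Y)+O\big(L(\tau+|b|)\big).\tag{8}$$

*Proof.* By Lemma 5, all third joint cumulants of $(\tilde Y,U)$ are $O(L)$. Thus $\kappa_3(Y)=\kappa_3(\tilde Y)+O(L|b|)$, and both are $O(L)$.

If $\tau$ exceeds a fixed positive constant, then so does $L$. In that case the assertions follow from (3), which gives $|Ee^{zT}-1|\le\frac12$ on a fixed disc. So assume that $\tau$ is small.

By Fourier inversion,
$$I(z):=\frac1{\sqrt{2\pi}}\int_{-\pi\sqrt n}^{\pi\sqrt n}\phi(z,w+\mathrm it)\,dt=\sqrt{2\pi n}\;E[e^{z\tilde Y};N=n]$$
for every complex $w$. Hence $I(z)/I(0)$ is the moment generating function of $T$ plus a constant.

Let $R_3$ be the cubic Taylor polynomial of $R$. By Lemma 5 and Cauchy's estimates, for $\rho\le3c_1/\tau$,
$$|R_w|\le CL\rho^2,\qquad |R_{ww}|\le CL\rho,\qquad |R-R_3|\le CL\tau\rho^4 .$$
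Fix $c_1$ so small that Lemma 6 holds in this region, and that $|R|\le\rho^2/10$, $|R_w|\le\rho/10$, $|R_{ww}|\le1/10$ there. Put $t_1=c_1/\tau$. For small $\tau$, Lemma 6 gives a constant $c_2>0$ with
$$\int_{t_1\le|t|\le\pi\sqrt n}|\phi(z,w+\mathrm it)|\,dt\le\exp(C\rho^2-c_2/\tau^2).\tag{9}$$

Let $r=c_3/\tau$ with $c_3\le c_1$, and let $|z|\le r$. The map $w\mapsto-R_w(z,w)$ is a contraction of the disc $|w|\le r$. Its fixed point $w_0$ satisfies $\psi_w(z,w_0)=0$ and $|w_0|\le CLr^2$. Therefore $\psi(z,w_0)=vz^2/2+O(Lr^3)$, and
$$|\psi(z,w_0+\mathrm it)-\psi(z,w_0)+t^2/2|\le t^2/20\qquad(|t|\le t_1).$$
Using $w=w_0$ in the integral, we obtain
$$|I(z)e^{-\psi(z,w_0)}-1|\le\big(0.9^{-1/2}-1\big)+2\bar\Phi(t_1)+e^{Cr^2-c_2/\tau^2}\le\tfrac12,$$
provided first $c_3$ and then $\tau$ are small.

So $I$ has no zeros in $|z|\le r$. The analytic function $\log(I(z)/I(0))-vz^2/2$ vanishes at $0$ and has real part at most $C(1+Lr^3)\le CL\tau^{-3}$. By the Borel–Carathéodory inequality, its $k$-th Taylor coefficient has modulus at most $CL\tau^{-3}r^{-k}$. This proves (7).

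For $|z|\le1$ take $w=0$. For $|t|\le t_1$,
$$|e^{R(z,\mathrm it)}-1-R_3(z,\mathrm it)|\le CL\tau(1+|t|)^6e^{(1+|t|)^2/10}.$$
Integrate against $\varphi(t)$, using (9) and $e^{-c/\tau^2}\le CL\tau$. We get
$$I(z)e^{-vz^2/2}=1+\frac{z^3}6\kappa_3(\tilde Y)-\frac z2E\tilde YU^2+O(L\tau).$$
The two polynomial terms are $O(L)$, and $L^2\le L\tau$. Taking logarithms and applying Cauchy's estimates gives (8). ∎

## 4. Proof of Theorem 3

Proposition 7 controls the generating function up to radius $c/\tau$. The next lemma lets us work up to $c/L$.

**Lemma 8.** *Let $1\le r\le1/(4L)$. There are a $\sigma$-field $\mathcal H$ and an event $\mathcal E\in\mathcal H$ such that, with $V=E[T|\mathcal H]$, the following hold.*

*(a) $P(\mathcal E^c)\le2e^{-2r^2}$, $EV^2\le CLr$, and $Ee^{\lambda V}\le e^{CLr\lambda^2}$ for real $|\lambda|\le r$.*

*(b) On $\mathcal E$, the conditional law of $T-V$ is that of a local statistic with the same $A$. Its parameters satisfy $L'\le CL$ and $\tau'\le C/r$, and its variance is $\sigma'^2=\sigma_n^2+O(Lr)$.*

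*Proof.* Let $H$ be the union of the cells with $p_i>r^{-2}$. Then $m:=\mu(H)\le r\Lambda\le\frac14$. Let $\mathcal H$ record which $X_k$ lie in $H$, together with their positions. Put
$$\mathcal E=\{|\xi_n(H)-nm|\le r\sqrt n\}.$$
Hoeffding's inequality bounds $P(\mathcal E^c)$.

Reveal the information in $\mathcal H$ one observation at a time. The martingale differences of $V$ have the form $\Gamma_k-E_{k-1}\Gamma_k$ with $|\Gamma_k|\le Cn^{-1/2}1_H(X_k)$. They are thus $O(n^{-1/2})$, with conditional variances $O(m/n)$. Since $r\le\sqrt n$, this proves (a).

Let $\xi_H$ be the sample points in $H$. Given $\mathcal H$, the other $n'=n-\xi_n(H)$ points are independent with law $\mu'=\mu(\cdot\setminus H)/(1-m)$. Hence $T-V=\sqrt{n'/n}\,T'$, where $T'$ is the local statistic built from $n'$, $\mu'$ and
$$F_i'(\xi)=F_i(\xi\cup\xi_H)-F_i(\xi_H).$$
The factor $\sqrt{n'/n}\le1$ can be absorbed into the $F_i'$. On $\mathcal E$ we have $|n'/n-1|\le rL\le\frac14$, which gives the bounds on $L'$ and $\tau'$.

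Let $a',b'$ be the Poisson quantities of $T'$. By (8), it remains to show that
$$|n'a'-na|+|n'b'-nb|\le CnLr .$$
We have
$$na=\sum_{i\sim j}\operatorname{Cov}(F_i(\eta),F_j(\eta)),\qquad nb=\sum_{i\sim j}\operatorname{Cov}(F_i(\eta),\eta(Q_j)).$$
The primed sums use the intensity $s\mu$ restricted to $H^c$, where $s=n'/(1-m)$. On $\mathcal E$, $|s-n|\le2r\sqrt n\le n/2$.

Suppose $B_i\cup B_j$ meets $H$. Then its heaviest cell lies in $H$, so $q_i+q_j\le C\mu((B_i\cup B_j)\cap H)$. By Lemma 4, such pairs contribute $O(nm)$ to each sum.

For any other pair, the primed and unprimed covariances involve the same two functions $G,G'$, at intensities $s\mu$ and $n\mu$. By (4),
$$\frac d{ds}\operatorname{Cov}_s(G,G')=\int E_s\big[(G-E_sG)D_uG'+(G'-E_sG')D_uG+D_uG\,D_uG'\big]\mu(du).$$
For $s\le2n$ this is $O(q(\sqrt{nq}+1))$, where $q=q_i+q_j$. The sum over pairs is $O(\sqrt n\,L)$. Multiplying by $|s-n|$ finishes the proof. ∎

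We now prove Theorem 3. In Steps 1–3 we assume that $L$ is small; otherwise the Kolmogorov bound is trivial. Let $M(z)=Ee^{zW}$ and $\ell=\log M$. By (7) there is $t_0=c/\tau$ such that $\ell$ is analytic on $|z|\le2t_0$, with
$$|\ell''-1|\le\tfrac1{10},\qquad |\ell'''|\le CL,\qquad |\ell''''|\le CL\tau .\tag{10}$$

**Step 1: high frequencies.** We claim that
$$|M(\lambda+\mathrm it)|\le3e^{-t^2/4}\qquad(0\le\lambda\le t_0/2,\quad t_0\le|t|\le c/L).\tag{11}$$
Apply Lemma 8 with $r=C_0|t|$, where $C_0$ is a large constant, and let $z=\lambda+\mathrm it$. Then $|z|\tau'\le C/C_0$. So on $\mathcal E$, the conditional version of (7) gives
$$E[e^{z(T-V)/\sigma_n}|\mathcal H]=\exp\big(z^2/2+O(Lrt^2)\big).$$
On $\mathcal E$ use Lemma 8(a) and $\lambda\le|t|/2$. On $\mathcal E^c$ use Cauchy–Schwarz and (3). This yields
$$|M(z)|\le\exp\big(-\tfrac38t^2+CLrt^2\big)+\sqrt2\exp(Ct^2-r^2).$$
Choose $C_0$ large and then $c$ small to obtain (11).

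**Step 2: Cramér's transformation.** Let $0\le x\le t_0/4$. Choose $\lambda\in[0,t_0/2]$ with $\ell'(\lambda)=x$, and put $u=\sqrt{\ell''(\lambda)}$. By (10), both $\lambda$ and $\lambda u$ equal $x+O(Lx^2)$, and
$$\ell(\lambda)-\lambda x=-\frac{x^2}2+\frac{x^3}6EW^3+O(L\tau x^4).$$

Under $dP_\lambda=e^{\lambda W}dP/M(\lambda)$, the characteristic function of $W-x$ is $\chi(t)=e^{-\mathrm itx}M(\lambda+\mathrm it)/M(\lambda)$. It satisfies
$$|\chi(t)-e^{-u^2t^2/2}|\le CL|t|^3e^{-t^2/4}\qquad(|t|\le c/L).$$
For $|t|\le t_0$ this follows from (10). For larger $|t|$ it follows from (11), because $M(\lambda)\ge1$ and $Lt_0^3\ge c$.

By Esseen's smoothing inequality, the $P_\lambda$-law of $W-x$ is within $CL$ of $N(0,u^2)$ in Kolmogorov distance. The case $x=0$ is the Kolmogorov bound in (i).

Put $\mathcal M(y)=e^{y^2/2}\bar\Phi(y)$. The function $e^{-\lambda y}1_{\{y>0\}}$ has total variation at most $2$, so
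$$P(W>x)=e^{\ell(\lambda)-\lambda x}E_\lambda[e^{-\lambda(W-x)};W>x]=e^{\ell(\lambda)-\lambda x}\big(\mathcal M(\lambda u)+O(L)\big).$$
On $[0,\infty)$ we have $\mathcal M(y)\asymp1/(1+y)$, and $\log\mathcal M$ is Lipschitz. If $L$ and $\tau x$ are small, then so is $L(1+x)$, and (iii) follows. In particular (ii) holds for $x\le c/\tau$.

**Step 3: the rest of (ii).** Let $c/\tau\le x\le c'/L$. By (2), $Lx^3$ is bounded below by a positive constant, and $x\ge1$ since $L$ is small.

Apply Lemma 8 with $r=C_0x$, taking $C_0$ large and then $c'$ small. Put $V_0=V/\sigma_n$ and $\mathcal E'=\mathcal E\cap\{|V_0|\le x/2\}$. Chernoff's bound with parameter $8x$ gives $P(\mathcal E'^c)\le4e^{-3x^2}$.

On $\mathcal E'$ we have $\sigma'/\sigma_n=1+O(Lx)$. Moreover $x'=(x-V_0)\sigma_n/\sigma'$ lies in $[x/4,2x]\subset[0,c/\tau']$. Step 2, applied conditionally with $s_0/2$ in place of $s_0$, gives
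$$P(W>x|\mathcal H)=\bar\Phi(x')e^{O(Lx^3)}=\bar\Phi(x)\exp\big(xV_0-V_0^2/2+O(Lx^3)\big).$$
Here bounded factors have been absorbed into $e^{O(Lx^3)}$.

The upper bound in (ii) follows from $Ee^{xV_0}\le e^{CLx^3}$ and $e^{-3x^2}\le C\bar\Phi(x)$. For the lower bound, Chebyshev's inequality shows that $\mathcal E'\cap\{|V_0|\le C\sqrt{Lx}\}$ has probability at least $\frac12$. On this event the exponent is at least $-C\sqrt{Lx^3}-CLx^3\ge-C'Lx^3$.

**Step 4: the coupling.** Let $F_W$ be the distribution function of $W$, and let $\upsilon$ be uniform on $(0,1)$ and independent of the sample. Put
$$Z=\Phi^{-1}\big((1-\upsilon)F_W(W-)+\upsilon F_W(W)\big).$$
Then $Z$ is standard normal and $W=F_W^{-1}(\Phi(Z))$. By (3), $|W|\le C(1+|Z|)$. This proves (i) wherever $L(1+|Z|)$ exceeds any fixed positive constant.

Let $e(x)=C_1L(1+x^2)$ with $C_1$ large. We have $\varphi(y)/\bar\Phi(y)\asymp1+|y|$ for $y\ge-1$. So (ii), applied to $\pm W$, gives
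$$\Phi(x-e(x))\le F_W(x)\le\Phi(x+e(x))\tag{12}$$
whenever $L(1+|x|)$ is small enough.

If $L(1+|Z|)$ is small enough, the points $x_\pm=Z\pm3e(Z)$ lie in this range and satisfy $e(x_\pm)\le2e(Z)$. Then $F_W(x_-)<\Phi(Z)<F_W(x_+)$, so $x_-\le W\le x_+$. This completes the proof of Theorem 3. ∎

## 5. Proof of Theorem 1

From now on $T$ is the kernel statistic, and constants depend only on $d$ and $K$. The main task is to bound its variance and third cumulant from below.

### 5.1 A Gaussian skewness inequality

**Lemma 9.** *Let $(G_j)_{j\le m}$ be a centered Gaussian vector with unit variances and correlation matrix $\varrho$. For $\alpha_j\ge0$,*
$$\kappa_3\Big(\sum_j\alpha_j|G_j|\Big)\ge\frac32\varphi(0)^3\sum_j\alpha_j\Big(\sum_k\alpha_k\varrho_{jk}^2\Big)^2 .$$

*Proof.* Let $\beta_t$ be a Brownian motion with covariance $t\varrho$, and let $\Psi(x)=\sum\alpha_j|x_j|$. For $t<1$ put
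$$\vartheta_t(y)=2\Phi\big(y/\sqrt{1-t}\big)-1,\qquad u_t=\big(\alpha_j\vartheta_t(\beta_t^j)\big)_j,\qquad V=\int_0^1\varrho u_t\,dt .$$
Itô's formula gives $\Psi(\beta_1)=E\Psi(\beta_1)+\int u_t\cdot d\beta_t$. Also $\vartheta_t(\beta_t^j)$ is the conditional mean of $\operatorname{sgn}\beta_1^j$ at time $t$. Hence
$$\operatorname{Var}\Psi(\beta_1)=E\int_0^1u_t\cdot\varrho u_t\,dt=E\sum_j\alpha_jV_j\operatorname{sgn}\beta_1^j .$$

The Boué–Dupuis formula [2] implies, for every bounded adapted $u$ and $\lambda>0$,
$$\log Ee^{\lambda\Psi(\beta_1)}\ge E\Big[\lambda\Psi(\beta_1+\lambda V)-\frac{\lambda^2}2\int_0^1u_t\cdot\varrho u_t\,dt\Big].$$
(The formula is stated for bounded functionals; truncate $\Psi$ and use monotone convergence.)

Put $J(y,w)=|y+w|-|y|-w\operatorname{sgn}y$. Then $J\ge0$ and $\int J(y,w)\,dy=w^2$. Expand the left side in cumulants. The terms of order $\lambda$ and $\lambda^2$ cancel, leaving
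$$\tfrac16\kappa_3(\Psi(\beta_1))+O(\lambda)\ge\lambda^{-2}\sum_j\alpha_jEJ(\beta_1^j,\lambda V_j).$$

Fix $j$. The process $\tilde\beta_t^k=\beta_t^k-t\varrho_{jk}\beta_1^j$ is independent of $\beta_1^j$. We have $V_j=V_j(\beta_1^j)$, where
$$V_j(y)=\sum_k\alpha_k\varrho_{jk}\int_0^1\vartheta_t(\tilde\beta_t^k+t\varrho_{jk}y)\,dt$$
is continuous in $y$. By homogeneity of $J$ and Fatou's lemma,
$$\liminf_{\lambda\downarrow0}\lambda^{-2}EJ(\beta_1^j,\lambda V_j)=\liminf_{\lambda\downarrow0}E\int J(y,V_j(\lambda y))\varphi(\lambda y)\,dy\ge\varphi(0)EV_j(0)^2 .$$

To bound the last moment, use $\Theta=\tilde\beta^j_{1/2}$, which has variance $\frac14$. We have
$$\operatorname{Cov}(\Theta,\tilde\beta_t^k)=\tfrac12\varrho_{jk}\min(t,1-t),\qquad E\vartheta_t'(\tilde\beta_t^k)=\frac{2\varphi(0)}{\sqrt{1-t^2\varrho_{jk}^2}}\ge2\varphi(0).$$
Gaussian integration by parts gives $E\Theta V_j(0)\ge\frac14\varphi(0)\sum_k\alpha_k\varrho_{jk}^2$. Since $EV_j(0)^2\ge4(E\Theta V_j(0))^2$, the lemma follows. ∎

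### 5.2 The Gaussian model

Put
$$S(x)=n^{-1/2}\Big(\sum_{u\in\eta}K(x-u)-nEf_n(x)\Big),\qquad\text{so that}\qquad Y=\int\big(|S(x)|-E|S(x)|\big)dx.$$
The covariance of $S$ is $\Sigma(x,y)=\int K(x-u)K(y-u)\,\mu(du)$. Let $s(x)=\Sigma(x,x)^{1/2}$. Let $\varrho(x,y)$ be the correlation, set to $0$ when $s(x)s(y)=0$.

Let $G$ be a centered Gaussian field with covariance $\Sigma$. For $k=2,3$ define, using joint cumulants,
$$\Gamma_k=\int\kappa\big(|G(x_1)|,\dots,|G(x_k)|\big)\,dx_1\cdots dx_k .$$
The same integral with $S$ in place of $G$ equals $\kappa_k(Y)$. By independence, both integrands vanish unless $|x_j-x_1|\le2$ for all $j$.

Put $\hat q_i=\sum_{|j-i|\le3}p_j$. For $x_1\in Q_i$, both integrands are $O\big(\hat q_i(\hat q_i+1/n)^{k/2-1}\big)$, by Hölder's inequality and Lemma 4. So the integrals converge absolutely.

**Lemma 10.** *For every $\mu$ we have $\Gamma_2\ge c$ and $\Gamma_3\ge c\Lambda$.*

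*Proof.* Let $e(x)=\int s(y)\varrho(x,y)^2dy$. Since $g(\varrho)\ge\varrho^2/\pi$, we have $\Gamma_2\ge\pi^{-1}\int se$.

Next take independent uniform points $x_1,\dots,x_m$ in a cube of volume $\mathcal V$. Apply Lemma 9 with $\alpha_j=\mathcal Vs(x_j)/m$, dropping points where $s=0$, and average over the points. Let $m\to\infty$; terms with repeated indices contribute $O(1/m)$. Then let the cube increase to $\mathbb R^d$. This gives $\Gamma_3\ge c\int se^2$.

For $u\in Q_i$ we have $\int_{B_i}K(x-u)\,dx=1$. Hence, by Cauchy–Schwarz,
$$p_i\le\int\Big(\int_{B_i}K(x-u)\,dx\Big)^2\mu(du)=\iint_{B_i\times B_i}\Sigma\le\Big(\int_{B_i}se\Big)^{1/2}\int_{B_i}s .$$
Also $\int_{B_i}s\le C\hat q_i^{1/2}$. So for $p_i>0$,
$$\int_{B_i}se\ge c\,\frac{p_i^2}{\hat q_i},\qquad \int_{B_i}se^2\ge\frac{\big(\int_{B_i}se\big)^2}{\int_{B_i}s}\ge c\,\frac{p_i^4}{\hat q_i^{5/2}} .$$
Each point lies in $3^d$ of the sets $B_i$. By Hölder's inequality,
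$$1\le\Big(\sum\frac{p_i^2}{\hat q_i}\Big)^{1/2}\Big(\sum\hat q_i\Big)^{1/2},\qquad \Lambda\le\Big(\sum\frac{p_i^4}{\hat q_i^{5/2}}\Big)^{3/8}\Big(\sum\hat q_i^{3/2}\Big)^{5/8}.$$
Since $\sum\hat q_i=7^d$ and $\sum\hat q_i^{3/2}\le C\Lambda$, both claims follow. ∎

### 5.3 Return to the sample

Suppose $\delta\le\frac12$. A cell with $p_i\le1/(2\delta n)$ satisfies $p_i\le\min(p_i,1/n)/(2\delta)$. Such cells therefore have total mass at most $\frac12$. The other cells give $\Lambda\ge\frac12(2\delta n)^{-1/2}$, that is,
$$n^{-1/2}\le\sqrt{8\delta}\,\Lambda .\tag{13}$$
In particular $L\le2\Lambda$ and $\tau\le2\sqrt{p_*}$ when $\delta\le\frac18$.

Next we show that
$$b^2\le C\delta.\tag{14}$$
By (4),
$$b=\sqrt n\iint E\big[\,|S(x)+n^{-1/2}K(x-u)|-|S(x)|\,\big]\,\mu(du)\,dx.$$
The variable $S(x)$ is centered compound Poisson with jumps $O(n^{-1/2})$. By the Berry–Esseen theorem,
$$|1-2P(S(x)\le y)|\le\frac C{\sqrt n\,s(x)}\qquad\text{for }|y|\le\|K\|_\infty/\sqrt n.$$
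The derivative of $y\mapsto E|S(x)+y|$ is $1-2P(S(x)\le-y)$ almost everywhere. Therefore
$$|b|\le C\int\min\Big(1,\frac1{\sqrt n\,s(x)}\Big)\int|K(x-u)|\,\mu(du)\,dx .$$
For $x\in Q_i$ the inner integral is at most $\min(Cq_i,\,s(x)\sqrt{q_i})$. Thus $|b|\le C\sum_i\sqrt{q_i}\,\min(q_i,1/n)^{1/2}$, and Cauchy–Schwarz gives (14).

Now we compare $S$ with $G$. Let $k\in\{2,3\}$, $x_1\in Q_i$, and $|x_j-x_1|\le2$. The vector $\hat q_i^{-1/2}(S(x_j))_{j\le k}$ is centered compound Poisson, with variances at most $\|K\|_\infty^2$ and jumps at most $\|K\|_\infty(n\hat q_i)^{-1/2}$.

Consider any sequence of such vectors with $n\hat q_i\to\infty$ and convergent covariance matrices. It converges in law to the corresponding Gaussian vector, and its fourth moments are bounded. By compactness of the set of covariance matrices, for each $\epsilon>0$ there is $N_\epsilon\ge1$, depending only on $\epsilon$ and $K$, with the following property: the two cumulant integrands of §5.2 differ by at most $\epsilon\hat q_i^{k/2}$ whenever $n\hat q_i\ge N_\epsilon$.

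For the other cells use the bound preceding Lemma 10, together with
$$\sum_{n\hat q_i<N_\epsilon}\hat q_i\le N_\epsilon\sum_i\min(\hat q_i,1/n)\le CN_\epsilon\delta.$$
We obtain
$$|a-\Gamma_2|\le C\epsilon+CN_\epsilon\delta,\qquad |\kappa_3(Y)-\Gamma_3|\le C\epsilon\Lambda+C\sqrt{N_\epsilon/n}.\tag{15}$$

Choose $\epsilon$ small and then $\varepsilon_0$ small. Lemma 10, (8) and (13)–(15) give $\sigma_n^2\ge c$ and $\kappa_3(T)\ge c\Lambda$. The matching upper bounds come from (3) and (7). This proves (a). Parts (b) and (c) now follow from Theorem 3.

Theorem 3(iii), applied to $\pm W$, gives
$$\pm\log\frac{P(\pm W>x)}{\bar\Phi(x)}\ge c\Lambda x^3-C\Lambda(1+x^2+\sqrt{p_*}\,x^4).$$
This proves the first assertion of (d).

For the second, put $\theta(x)=\Phi^{-1}(F_W(x))-x$. By (12), $|\theta(x)|\le C\Lambda(1+x^2)$ for $|x|\le c/\sqrt{p_*}$. The first assertion and the estimate $\varphi(y)/\bar\Phi(y)\asymp1+|y|$ give
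$$\theta(\pm x)\le-c\Lambda x^2\qquad(C\le x\le c/\sqrt{p_*}).$$
So there is a constant $x_0$ such that, for small $\varepsilon_0$,
$$\theta(y+x_0)+\theta(y-x_0)-2\theta(y)\le-4\Lambda\qquad(0\le y\le1).$$

If $\mathcal N$ is a normal distribution function, then $\Phi^{-1}\circ\mathcal N$ is affine and has zero second difference. It must therefore differ from $\Phi^{-1}\circ F_W$ by at least $\Lambda$ at one of the points $y$, $y\pm x_0$. Since $\Phi^{-1}\circ F_W$ is bounded at these points, $|F_W-\mathcal N|\ge c\Lambda$ at one of them. This bounds the Kolmogorov distance from below. Integration over $y\in[0,1]$ bounds the Wasserstein distance $\int|F_W-\mathcal N|$. As $\sigma_n\ge c$, the same bounds hold for $T$. ∎

## 6. Proof of Theorem 2

Because the absolute value is even, the Gaussian approximation of the covariances is accurate to second order. The next lemma shows this uniformly in the correlation, including degenerate cases.

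**Lemma 11.** *Let $(S_1,S_2)$ be centered compound Poisson, with Lévy measure $\nu$ supported in $[-\epsilon,\epsilon]^2$ and both variances in $[1,3]$. Let $(G_1,G_2)$ be centered Gaussian with the same covariance matrix. Then, with an absolute constant $C$,*
$$\big|\operatorname{Cov}(|S_1|,|S_2|)-\operatorname{Cov}(|G_1|,|G_2|)\big|\le C\min(1,\epsilon^2).$$

*Proof.* We may assume that $\epsilon$ is small. Start from
$$|x|=\frac1\pi\int_0^\infty(2-e^{\mathrm itx}-e^{-\mathrm itx})\,\frac{dt}{t^2}.$$
Represent the part over $[0,1]$, and the constant term of the rest, by Cauchy's formula on the circle $|t|=2$. This gives $|x|=\int e^{\mathrm itx}\,\mathfrak m(dt)$ for all real $x$. Here $\mathfrak m$ is the sum of a finite complex measure on that circle and the measure $-dt/(\pi t^2)$ on the real set $|t|\ge1$.

Put $H(s,t)=E\cos(sS_1+tS_2)-E\cos(sG_1+tG_2)$. By evenness,
$$E|S_1S_2|-E|G_1G_2|=\iint H\,d\mathfrak m\,d\mathfrak m,\qquad E|S_2|-E|G_2|=\int H(0,t)\,\mathfrak m(dt),$$
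and similarly for $S_1$. It suffices to show that these integrals are $O(\epsilon^2)$.

Let $|\operatorname{Im}s|,|\operatorname{Im}t|\le2$. Put $\theta(\xi)=s\xi_1+t\xi_2$ and $V=\int|\theta|^2d\nu$. Then $\operatorname{Re}\int\theta^2d\nu\ge V-C$, and
$$H=e^{-\frac12\int\theta^2d\nu}\,(e^\alpha\cos\beta-1),\qquad \alpha=\int\Big(\cos\theta-1+\frac{\theta^2}2\Big)d\nu,\qquad \beta=\int(\sin\theta-\theta)\,d\nu .$$
Suppose $r=\epsilon(|s|+|t|)$ is at most a small constant $c_0$. Then $|\alpha|\le r^2V$ and $|\beta|\le rV$. Since $|e^\alpha\cos\beta-1|\le C(|\alpha|+|\beta|^2)e^{|\alpha|+|\beta|}$, we get
$$|H(s,t)|\le C\epsilon^2(|s|+|t|)^2e^{-V/4}.\tag{16}$$

This handles the cases where all integration variables lie on the circle. By symmetry, the remaining cases follow from
$$\int_{t\in\mathbb R,\ |t|\ge\max(1,|s|/2)}|H(s,t)|\,\frac{dt}{t^2}\le C\epsilon^2\qquad(|\operatorname{Im}s|\le2).\tag{17}$$

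As a function of real $t$, $V$ is a nonnegative quadratic polynomial with leading coefficient at least $1$. Hence $\int e^{-V/4}dt\le C$, and (16) handles the range $|t|\le c_0/(3\epsilon)$ in (17). For larger $|t|$ it suffices to show that $\int_I|H|\,dt\le C$ for every interval $I$ of length $1/\epsilon$.

The Gaussian term of $H$ is at most $Ce^{-V/2}$. For the other term we use the averaging device familiar from Esseen's concentration function estimates; see [9]. Jensen's inequality for the probability measure proportional to $\xi_2^2\,\nu(d\xi)$ gives
$$|Ee^{\pm\mathrm i(sS_1+tS_2)}|\le C\exp\Big(-\frac12\int(1-\cos\operatorname{Re}\theta)\,d\nu\Big)\le C\int\exp\Big(-\frac{1-\cos\operatorname{Re}\theta}{2\xi_2^2}\Big)\xi_2^2\,d\nu .$$
The last exponential has period $2\pi/|\xi_2|\ge1/\epsilon$ in $t$. Its integral over one period is
$$|\xi_2|^{-1}\int_{-\pi}^\pi e^{-(1-\cos y)/(2\xi_2^2)}\,dy\le C.$$
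This proves (17). ∎

To prove Theorem 2, put
$$O_f(x)=\int_{|u|\le2}|f(x+u)-f(x)|\,du,\qquad\text{so that}\qquad \int O_f\le C\omega.$$
We have
$$a-\sigma^2=\int\!\!\int_{|t|\le1}\Big[\operatorname{Cov}\big(|S(x)|,|S(x+t)|\big)-f(x)\|K\|_2^2\,g(\varrho_K(t))\Big]dt\,dx .$$
The covariance matrix of $(S(x),S(x+t))$ differs entrywise by at most $CO_f(x)$ from
$$f(x)\|K\|_2^2\begin{pmatrix}1&\varrho_K(t)\\\varrho_K(t)&1\end{pmatrix}.$$

Fix a small $c$. If $O_f(x)\ge cf(x)$, both terms in the bracket are at most $CO_f(x)$ in modulus.

Otherwise, divide the vector by $(f(x)\|K\|_2^2/2)^{1/2}$. Its variances then lie in $[1,3]$, and Lemma 11 applies with $\epsilon^2=C/(nf(x))$. The Gaussian covariance $\sqrt{v_{11}v_{22}}\,g(v_{12}/\sqrt{v_{11}v_{22}})$ is Lipschitz on covariance matrices $(v_{jk})$ with diagonal in $[1,3]$.

In both cases the bracket has modulus at most $C\big(O_f(x)+\min(f(x),1/n)\big)$. Hence $|a-\sigma^2|\le C\Delta$.

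Finally, the cellwise average $\bar f$ satisfies $|f-\bar f|\le O_f$. So $\delta=\int\min(\bar f,1/n)\le C\Delta$. By (8), (13) and (14),
$$|\sigma_n^2-\sigma^2|\le|a-\sigma^2|+b^2+CL\tau\le C(\Delta+\Lambda\sqrt{p_*}).$$
Together with Theorem 1(a) and (b), this gives (1). ∎
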